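\documentclass[11pt,oneside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\pt}{\refstepcounter{subsection}\par\bigskip\noindent\textbf{\thesubsection. }}
\newcommand{\st}{\refstepcounter{subsubsection}\par\medskip\noindent\textbf{\thesubsubsection. }}
\newcommand{\sig}{\operatorname{sig}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Signature of the line graph of a graph\\ with given cyclomatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the largest possible signature \(s\) of the line graph of a connected graph with cyclomatic number \(c\). It equals \(\lfloor (c+1)/2\rfloor\). This follows from the inequality
\[
	2s\leqslant c+1-\gamma,
\]
where \(\gamma\) is the maximum genus of the graph. The inequality is proved for all magnetic Laplacians, and in that class it is sharp for all admissible \(c\) and \(\gamma\).
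\end{abstract}

\section{Introduction}

\pt
Let \(G\) be a connected simple graph with \(n\) vertices and \(m\) edges, and let \(c=m-n+1\) be its cyclomatic number. Denote by \(s(G)\) the signature of the adjacency matrix of the line graph of \(G\), that is, the number of its positive eigenvalues minus the number of its negative ones.

In \cite{AEKPT} it was conjectured that \(s(G)\leqslant 1\), and this was proved for trees. The conjecture was refuted in \cite{P} and \cite{FU}, where \(s(G)\) was shown to be unbounded. This leaves the question of how fast \(s(G)\) can grow. The conjectured answer\footnote{The attribution to \cite{PP} is made from memory, as we could not consult that preprint. No proof below depends on it.} \cite{PP} is
\begin{equation}\label{eq:conj}
	2s(G)\leqslant c+1 .
\end{equation}
We prove \eqref{eq:conj} in a stronger form, which involves the maximum genus of \(G\), and find the exact extremal values.

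The least order of a connected graph with \(s(G)=t\) is asked for in \cite{FU}. We show that it is \(9t-4\) among graphs with pairwise vertex-disjoint cycles, a class which contains all cases of equality in \eqref{eq:conj}. For arbitrary graphs that question is not settled here.

\pt
The earlier upper estimates do not give \eqref{eq:conj}. The result for trees, combined with interlacing, yields \(s(G)\leqslant c+1\). A factor of two is lost here, and it cannot be recovered edge by edge, since a single edge may raise \(s\) by one. The estimate of \cite{WF} counts cycles of length \(1\) modulo \(4\) in the line graph itself, and these may be far more numerous than \(c\). Nor can pendant trees be discarded: in the \(48\)-vertex example of \cite{FU} they increase the signature.

We therefore embed the problem in a larger class of Hermitian forms, in which linear constraints are allowed alongside ordinary edges. In this class the signature can be estimated by eliminating one or two vertices at a time. The elimination rests on the inertia formula for Schur complements \cite{H}, used for leaves of trees in \cite{JT}. The way in which the maximum genus enters is suggested by its description, for cubic graphs, through non-separating independent sets \cite{HL}.

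\pt
The signature of a Hermitian form \(q\) on a finite-dimensional complex space is denoted by \(\sig q\).

A \emph{gain graph} \((G,\omega)\) is a finite graph without loops in which every edge \(e=(u,v)\) is oriented and carries a complex number \(\omega_e\) of modulus one. Its magnetic Laplacian \(\Lambda\) is the matrix of the form \(\sum_e|x_u+\omega_ex_v|^2\). For \(\omega\equiv 1\) this is the signless Laplacian of \(G\), and for \(\omega\equiv-1\) it is the ordinary Laplacian. We work with the form of \(\Lambda-2I\),
\[
	M(x)=\sum_{e=(u,v)}|x_u+\omega_ex_v|^2-2\sum_v|x_v|^2
	=\sum_v(d_v-2)|x_v|^2+2\Re\sum_{e=(u,v)}\omega_e\overline{x_u}x_v,
\]
where \(d_v\) is the degree of \(v\), and put
\[
	\sigma(G,\omega)=\sig M-(m-n).
\]
This quantity is additive over connected components. For simple graphs
\begin{equation}\label{eq:line}
	s(G)=\sigma(G,1).
\end{equation}
Indeed, if \(B\) is the edge--vertex incidence matrix, then \(B^*B=\Lambda\), while \(BB^*-2I\) is the adjacency matrix of the line graph. The matrices \(B^*B\) and \(BB^*\) have the same non-zero eigenvalues, and their nullities differ by \(m-n\).

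\pt\label{pt:genus}
For a connected graph \(G\), let \(\gamma=\gamma(G)\) be the largest number of disjoint pairs of adjacent edges whose simultaneous deletion leaves \(G\) connected. Clearly \(2\gamma\leqslant c\). By Xuong's theorem \cite{X}, \(\gamma\) is the maximum genus of an orientable surface in which \(G\) has a cellular embedding. Only the combinatorial description will be used.

If \(\gamma=0\), then the cycles of \(G\) are pairwise vertex-disjoint (cf.~\cite{NRSW}). Indeed, if two different cycles meet, then at some common vertex the second has an edge not belonging to the first. This edge can be deleted together with an edge of the first cycle at the same vertex.

\section{Auxiliary notions and statements}

\pt
We begin with three elementary properties of the signature.

\st\label{st:restr}
{\itshape Let \(q\) be a Hermitian form on \(X\), and let \(Y\subseteq X\) have codimension \(k\). Then \(|\sig q-\sig q|_Y|\leqslant k\). If \(k=1\) and the two signatures differ, then \(X\) is the \(q\)-orthogonal direct sum of \(Y\) and a line.}

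\begin{proof}
On restriction to \(Y\), each of the two indices of inertia decreases by a number between \(0\) and \(k\). This gives the first assertion.

Let \(k=1\) and \(x_0\notin Y\). If \(x_0\) is orthogonal to the radical of \(q|_Y\), we can subtract from \(x_0\) a vector of \(Y\) so as to make it orthogonal to \(Y\). Otherwise this radical contains a vector \(y_0\) not orthogonal to \(x_0\). The plane spanned by \(x_0\) and \(y_0\) is then non-degenerate and has signature zero. Its orthogonal complement is a complement to \(y_0\) in \(Y\), so \(\sig q=\sig q|_Y\).
\end{proof}

In particular, the signatures of two forms which agree on a hyperplane differ by at most \(2\). We also use the fact that \(q\leqslant q'\) implies \(\sig q\leqslant\sig q'\).

\st\label{st:schur}
{\itshape Let \(q\) be a Hermitian form and \(\ell\) a linear functional on \(X\), and let \(\kappa\in\mathbb R\). The signature of the form
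\[
	q(x)+\kappa|t|^2+2\Re\overline t\,\ell(x)
\]
on \(X\oplus\mathbb C\) equals \(\operatorname{sgn}\kappa+\sig(q-|\ell|^2/\kappa)\) if \(\kappa\neq0\), and \(\sig q|_{\ker\ell}\) if \(\kappa=0\).}

\begin{proof}
For \(\kappa\neq0\), complete the square. The case \(\kappa=0\), \(\ell=0\) is trivial. If \(\kappa=0\) and \(\ell(x_0)=1\), the plane spanned by \((x_0,0)\) and \((0,1)\) is non-degenerate and has signature zero. Its orthogonal complement is the graph of a linear functional on \(\ker\ell\), and there the form equals \(q(x)\).
\end{proof}

\st\label{st:glue}
{\itshape For \(i=1,2\), let \(q_i\) be a Hermitian form and \(\ell_i\) a linear functional on \(X_i\), with \(\sig q_i\leqslant0\) and \(\sig q_i|_{\ker\ell_i}\leqslant0\). Then \(q_1\oplus q_2\) has non-positive signature on the subspace \(Y\subseteq X_1\oplus X_2\) given by \(\ell_1(x_1)+\ell_2(x_2)=0\).}

\begin{proof}
The space \(K=\ker\ell_1\oplus\ker\ell_2\) has codimension at most one in \(Y\). Suppose that the signature on \(Y\) is positive. By \ref{st:restr}, both numbers \(\sig q_i|_{\ker\ell_i}\) vanish, and there is a vector \((y_1,y_2)\) orthogonal to \(K\) with \(q_1(y_1)+q_2(y_2)>0\). Choose \(i\) with \(q_i(y_i)>0\). Then \(X_i\) is the orthogonal sum of \(\ker\ell_i\) and the line through \(y_i\). Hence \(\sig q_i=1\), a contradiction.
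\end{proof}

\pt
A \emph{network} is a non-empty connected multigraph \(H\), possibly with loops, in which every degree is at most \(3\) (a loop counts twice), equipped with the following data. Each edge \(e=(u,v)\) is oriented, carries a number \(\omega_e\) of modulus one, and is declared to be either a \emph{bond} or a \emph{tie}. Some of the vertices of degree at most \(2\) are declared to be \emph{grounded}.

Let \(X(H)\) be the space of complex functions \(x\) on the vertices which vanish at the grounded vertices and satisfy \(x_u=\omega_ex_v\) for every tie \(e=(u,v)\). On this space consider the form
\[
	q_H(x)=\sum_v|x_v|^2+2\Re\sum_{\text{bonds }e=(u,v)}\omega_e\overline{x_u}x_v,
\]
and write \(\sig H\) for its signature. Reversing an edge and conjugating its number changes neither \(X(H)\) nor \(q_H\). The same definitions apply to disjoint unions of networks, and the signature is additive over such unions.

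For a set \(U\) of vertices, let \(H-U\) be obtained by deleting \(U\) with all incident edges and grounding every remaining vertex that was joined to \(U\) by a tie. Each such vertex has lost an edge, so \(H-U\) is a disjoint union of networks. The number of edges of \(H\) is denoted by \(E(H)\).

\st\label{st:del}
{\itshape For every set \(U\) of vertices, \(\sig H\leqslant|U|+\sig(H-U)\). If \(z\) is a grounded vertex, then \(\sig H=\sig(H-\{z\})\).}

\begin{proof}
The restriction of \(q_H\) to the subspace \(\{x\in X(H): x|_U=0\}\) is \(q_{H-U}\). This subspace has codimension at most \(|U|\), and for \(U=\{z\}\) it is the whole of \(X(H)\). Apply \ref{st:restr}.
\end{proof}

\st\label{st:net}
{\itshape Every network satisfies
\[
	\sig H\leqslant\frac{E(H)}2+1 .
\]}

\begin{proof}
We use induction on the number of vertices and write \(E=E(H)\). For one vertex, \(\sig H\leqslant\dim X(H)\leqslant1\). Let there be at least two vertices.

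Suppose that some vertex \(z\) is grounded. It carries no loop and has degree \(d\in\{1,2\}\). Thus \(H-\{z\}\) has \(E-d\) edges and at most \(d\) components. By \ref{st:del} and the induction hypothesis,
\[
	\sig H\leqslant(E-d)/2+d\leqslant E/2+1 .
\]
From now on no vertex of \(H\) is grounded.

Suppose that \(H\) has no vertex of degree one. Take an end vertex \(u\) of a spanning tree. Then \(H-\{u\}\) is connected. The vertex \(u\) is incident with at least two edges, because a loop cannot be its only edge. Hence
\[
	\sig H\leqslant1+\sig(H-\{u\})\leqslant 1+(E-2)/2+1=E/2+1 .
\]

It remains to consider a vertex \(u\) of degree one, with edge \(e=(u,v)\). Let first \(u\) and \(v\) be the only vertices. If \(E=2\), then \(\sig H\leqslant\dim X(H)\leqslant2\). If \(E=1\), then \(q_H\) has rank one and \(\sig H=1\). In both cases the estimate holds.

Let there be at least three vertices. Then \(v\) has no loop, and besides \(e\) it has either one edge \(f_1=(v,w_1)\) or two edges \(f_1=(v,w_1)\), \(f_2=(v,w_2)\), where possibly \(w_1=w_2\). We shall construct a network \(H'\) on the vertices other than \(u,v\) such that
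\begin{equation}\label{eq:step}
	E(H')=E-2,\qquad \sig H\leqslant1+\sig H'.
\end{equation}
This will complete the induction.

Let \(H_0\) be obtained by deleting \(u,v\) and their edges without grounding anything, and let \(q_0=q_{H_0}\). Put \(t=x_v\), and regard \(a_i=\omega_{f_i}x_{w_i}\) as linear functionals on \(X(H_0)\). Consider the forms
\[
	r_\kappa=q_0+\kappa|t|^2+2\Re\overline t\sum_{f_i\text{ a bond}}a_i
\]
on the subspace of \(X(H_0)\oplus\mathbb C\) where \(t=a_i\) for every tie \(f_i\). If \(e\) is a bond, then \(q_H=|x_u+\omega_et|^2+r_0\) with \(x_u\) unconstrained. If \(e\) is a tie, then \(|x_u|=|t|\). Therefore
\[
	\sig H=1+\sig r_0\quad\text{if \(e\) is a bond},\qquad
	\sig H=\sig r_2\quad\text{if \(e\) is a tie}.
\]

\emph{The vertex \(v\) has degree two.} Then \(H_0\) is connected and has \(E-2\) edges, and the degree of \(w_1\) in it is at most two. If \(e\) is a bond and \(f_1\) is a tie, then \(r_0=q_0\), and we take \(H'=H_0\). If both are bonds, then \(\sig r_0=\sig q_0|_{\ker a_1}\) by \ref{st:schur}, and we take \(H_0\) with \(w_1\) grounded. If \(e\) is a tie, we restrict \(r_2\) to the subspace \(t=0\), which has codimension at most one, and take \(H'=H-\{u,v\}\). In each case \eqref{eq:step} holds.

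\emph{The vertex \(v\) has degree three.} We obtain \(H'\) from \(H_0\) by adding one edge between \(w_1\) and \(w_2\). The result is connected, has \(E-2\) edges, and its vertices have the same degrees as in \(H\). Up to interchanging \(f_1\) and \(f_2\), there are six cases, and the new edge is chosen as follows.
\begin{center}
\begin{tabular}{|c|ccc|l|}
\hline
&\(e\)&\(f_1\)&\(f_2\)&new edge\\ \hline
1&bond&bond&bond&tie imposing \(a_1=-a_2\)\\
2&bond&tie&bond&bond contributing \(2\Re\overline{a_1}a_2\)\\
3&bond&tie&tie&tie imposing \(a_1=a_2\)\\
4&tie&bond&bond&bond contributing \(-2\Re\overline{a_1}a_2\)\\
5&tie&tie&bond&tie imposing \(a_1=-a_2\)\\
6&tie&tie&tie&bond contributing \(2\Re\overline{a_1}a_2\)\\
\hline
\end{tabular}
\end{center}
In case 1 we have \(\sig r_0=\sig H'\) by \ref{st:schur}. In cases 2 and 3 the substitution \(t=a_1\) turns \(r_0\) into \(q_{H'}\).

In case 4, statement \ref{st:schur} and the inequality
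\begin{equation}\label{eq:am}
	-\tfrac12|a_1+a_2|^2\leqslant-2\Re\overline{a_1}a_2
\end{equation}
give \(\sig r_2=1+\sig\bigl(q_0-\tfrac12|a_1+a_2|^2\bigr)\leqslant1+\sig H'\).

In case 5, \(r_2=q_0+2\Re\overline{a_1}(a_1+a_2)\) on \(X(H_0)\), so \(q_{H'}\) is the restriction of \(r_2\) to the subspace \(a_1=-a_2\). In case 6, \(r_2=q_0+2|a_1|^2\) on the subspace \(a_1=a_2\), so \(r_2\) is the restriction of \(q_{H'}\) to this subspace. In both cases the codimension is at most one, and \ref{st:restr} gives \(\sig r_2\leqslant1+\sig H'\).

Thus \eqref{eq:step} holds in all six cases.
\end{proof}

\pt
We now return to graphs. A \emph{connector} is either a cycle of length four with two adjacent vertices marked, or the graph \(K_{2,3}\) with two vertices of degree two marked. To join vertices \(v\) and \(w\) of a graph through a connector means to add a new copy of the connector, together with an edge from \(v\) to one marked vertex and an edge from \(w\) to the other. The square occurs in this role in the \(14\)-vertex counterexample of \cite{P} and \cite{FU}.

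\st\label{st:conn}
{\itshape Let two vertices of a gain graph, not necessarily connected, be joined through a connector, all new edges having the same gain \(\varepsilon=\pm1\). Then \(\sigma\) does not change.}

\begin{proof}
Let \(r,r'\) be the variables at the marked vertices. The new form is
\[
	M(x)+|x_v+\varepsilon r|^2+|x_w+\varepsilon r'|^2+F,
\]
where for the square and for \(K_{2,3}\), respectively,
\[
	F=2\varepsilon\Re\overline{(p+r)}(p'+r'),\qquad
	F=|a|^2+|b|^2+2\varepsilon\Re\overline{(a+b)}(p+r+r').
\]
Here \(p,p'\), or \(a,b,p\), are the variables at the unmarked vertices. Take \(x_v+\varepsilon r\) and \(x_w+\varepsilon r'\) as new variables, together with \(p+r\) and \(p'+r'\) in the first case and with \(p+r+r'\) in the second. The four summands then depend on separate variables, and \(F\) has signature \(0\) or \(1\), respectively. So \(\sig M\) increases by \(2\) or \(3\), which is also the increase of \(m-n\).
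\end{proof}

\st\label{st:tri}
{\itshape Let \(G'\) be obtained from a simple graph \(G\) by deleting the edges of a triangle and joining its three vertices to a new vertex. Then \(s(G')\geqslant s(G)\).}

\begin{proof}
Let \(x_1,x_2,x_3\) be the variables on the triangle, \(\Sigma\) their sum, and \(z\) the new variable. We have
\[
	\sum_{i<j}|x_i+x_j|^2=\sum_i|x_i|^2+|\Sigma|^2,\qquad
	\sum_i|x_i+z|^2-2|z|^2=\sum_i|x_i|^2+|z+\Sigma|^2-|\Sigma|^2 .
\]
So the form of \(G'\) has signature \(1+\sig(M-2|\Sigma|^2)\geqslant\sig M-1\). Since \(m-n\) decreases by one, the assertion follows from \eqref{eq:line}.
\end{proof}

\st\label{st:five}
{\itshape Let \(G\) be a connected simple graph with pairwise vertex-disjoint cycles. Then \(s(G)\) does not exceed the number of its cycles of length \(1\) modulo \(4\).}

\begin{proof}
Deleting an edge changes \(s\) by at most one, by \ref{st:restr}. After deleting one edge from each cycle of length \(1\) modulo \(4\), it suffices to show that \(s(G)\leqslant0\) when there are no such cycles. We use induction on \(m\).

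Suppose that \(G\) has a bridge \(e\) such that both components \(G_1,G_2\) of \(G-e\) contain edges. Let \(q_i\) be the adjacency form of the line graph of \(G_i\), and let \(\ell_i\) be the sum of the variables on the edges of \(G_i\) adjacent to \(e\). Let \(G_i^+\) be \(G_i\) with \(e\) attached as a pendant edge. By \ref{st:schur}, \(s(G_i^+)=\sig q_i|_{\ker\ell_i}\), and \(s(G)\) is the signature of \(q_1\oplus q_2\) on \(\ker(\ell_1+\ell_2)\). The induction hypothesis applies to \(G_i\) and \(G_i^+\), so \ref{st:glue} gives \(s(G)\leqslant0\).

If there is no such bridge, then \(G\) is a star or a cycle with pendant edges. The line graph of a star is complete and has non-positive signature. For a cycle with pendant edges, \(m=n\) and \(s(G)=\sig M\). If there are no pendant edges, \(M\) is the adjacency form of the cycle, whose signature is \(0\) for even length and \(-1\) for length \(3\) modulo \(4\).

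Otherwise let there be \(N\) pendant edges, attached at a non-empty set \(J\) of vertices of the cycle. On the subspace \(x|_J=0\), the form \(M\) is a direct sum of \(N\) negative squares and of adjacency forms of paths. The latter have signature zero. Hence \(\sig M\leqslant|J|-N\leqslant0\).
\end{proof}

\section{Main results}

\pt
The general estimate and its sharpness are given by the next two statements.

\st\label{tm:main}
{\itshape Let \((G,\omega)\) be a connected gain graph with cyclomatic number \(c\) and maximum genus \(\gamma\). Then
\[
	2\sigma(G,\omega)\leqslant c+1-\gamma .
\]
Equivalently, the number of eigenvalues of \(\Lambda\) greater than \(2\) exceeds the number of those less than \(2\) by at most \((3c-1-\gamma)/2\).}

\begin{proof}
Fix \(\gamma\) disjoint pairs of adjacent edges whose deletion leaves \(G\) connected. For the \(i\)-th pair choose a common end vertex \(v_i\), and call the two edge ends of this pair at \(v_i\) \emph{selected}. Let \(p_v\) be the number of indices \(i\) with \(v_i=v\).

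We build a network \(H\) without grounded vertices. Replace each vertex \(v\) by a path \(P_v\) on \(d_v+1\) vertices, whose edges are ties with number \(1\). To raise all degrees on \(P_v\) to \(3\), one must attach \(d_v+3\) further edge ends. We attach the following:
\begin{itemize}
\item for each \(i\) with \(v_i=v\), a tie with number \(1\) leading to a new vertex \(z_i\);
\item the \(d_v-2p_v\) unselected edge ends of \(G\) at \(v\);
\item \(l_v=p_v+3\) bonds with number \(1\), leading to new vertices of degree one.
\end{itemize}
The two selected ends of the \(i\)-th pair are attached to \(z_i\). The edges of \(G\) become bonds and keep their orientations and gains. Put \(L=\sum_vl_v\).

A function from \(X(H)\) takes a single value \(x_v\) on the path \(P_v\) and the vertices \(z_i\) tied to it, that is, on \(d_v+1+p_v\) vertices. Eliminate the \(L\) vertices of degree one by \ref{st:schur}. Each contributes \(1\) to the signature and lowers the coefficient of the corresponding \(|x_v|^2\) by one. This coefficient becomes \(d_v+1+p_v-l_v=d_v-2\). Therefore
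\begin{align*}
	\sig H&=\sig M+L,\\
	E(H)&=m+\sum_v(d_v+p_v+l_v)=m+\sum_v(d_v-3+2l_v)=3(m-n)+2L .
\end{align*}

Let \(U=\{z_1,\ldots,z_\gamma\}\). Each edge of \(G\) has at most one selected end, so all neighbours of the vertices \(z_i\) lie on the paths \(P_v\). Thus \(H-U\) has \(E(H)-3\gamma\) edges. It is connected, because it arises from \(G\) by deleting the chosen pairs and replacing the vertices by trees. By \ref{st:del} and \ref{st:net},
\[
	\sig M+L\leqslant\gamma+\frac{3(m-n)+2L-3\gamma}2+1 .
\]
Since \(m-n=c-1\), this reads \(\sig M\leqslant(3c-1-\gamma)/2\). Subtracting \(c-1\) gives the estimate for \(\sigma\).
\end{proof}

\st\label{tm:sharp}
{\itshape For all integers \(\gamma\geqslant0\) and \(c\geqslant2\gamma\), there is a connected simple gain graph with cyclomatic number \(c\), maximum genus \(\gamma\), and
\[
	\sigma(G,\omega)=\left\lfloor\frac{c+1-\gamma}2\right\rfloor .
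\]
If \(c\geqslant3\gamma\), there is such a graph with \(\omega\equiv1\), and also one with \(\omega\equiv-1\).}

\begin{proof}
We use three \emph{base graphs} with \(\sigma=1\). The first is the pentagon with \(\omega\equiv1\), and the second is the triangle with \(\omega\equiv-1\). The third consists of two vertices joined by an edge with gain \(1\) and by two paths of length three. If \(a,b\) are the variables at these two vertices, the gains on the paths are chosen so that
\[
	M=|a|^2+|b|^2+2\Re\overline ab+
	2\Re\sum_{j=1}^2\bigl(\overline ap_j+\overline{p_j}p_j'+\zeta_j\overline{p_j'}b\bigr),
	\qquad\zeta_{1,2}=e^{\pm i\pi/3}.
\]
Since \(\zeta_1+\zeta_2=1\), we have
\[
	M=|a|^2+|b|^2+2\Re\sum_{j=1}^2\overline{(p_j'+a)}(p_j+\zeta_jb).
\]
So \(\sig M=2\), and \(\sigma=1\) because \(m-n=1\).

Put \(h=c-\gamma\). Take \(\lceil h/2\rceil\) disjoint base graphs, and add an isolated vertex, which has \(\sigma=0\), if \(h\) is even. This gives \(\lfloor h/2\rfloor+1\) components. Join them into a chain through \(\lfloor h/2\rfloor\) connectors. By \ref{st:conn}, the resulting connected graph has \(\sigma=\lceil h/2\rceil=\lfloor(c+1-\gamma)/2\rfloor\).

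The base graphs and connectors form \(h\) pieces, joined by bridges. A piece which is a cycle has cyclomatic number \(1\) and maximum genus \(0\). Each other piece has cyclomatic number \(2\) and maximum genus \(1\). Both quantities add over the pieces, since a deletable pair of adjacent edges contains no bridge and so lies within one piece. As \(\gamma\leqslant h\), we can choose exactly \(\gamma\) pieces of the second kind, which gives the required \(c\) and \(\gamma\).

If \(c\geqslant3\gamma\), then \(\gamma\leqslant\lfloor h/2\rfloor\), and all pieces of the second kind can be taken to be connectors. The base graphs can then be all pentagons with \(\omega\equiv1\), or all triangles with \(\omega\equiv-1\).
\end{proof}

We do not claim that the estimate is attained with \(\omega\equiv1\) in the range \(2\gamma\leqslant c<3\gamma\).

\pt
For ordinary line graphs we obtain the following conclusions. All graphs in this item are simple and connected.

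\st\label{tm:line}
{\itshape For every \(c\geqslant0\), the largest value of \(s(G)\) over graphs with cyclomatic number \(c\) is \(\lfloor(c+1)/2\rfloor\). If \(2s(G)=c+1\), then the cycles of \(G\) are pairwise vertex-disjoint, none of them is a triangle, and at least \((c+1)/2\) of them have length \(1\) modulo \(4\).}

\begin{proof}
The first assertion follows from \eqref{eq:line}, \ref{tm:main} and \ref{tm:sharp} with \(\gamma=0\). If \(2s(G)=c+1\), then \(\gamma=0\) by \ref{tm:main}, and the cycles are disjoint by \ref{pt:genus}. If \(G\) had a triangle, \ref{st:tri} would give a graph with cyclomatic number \(c-1\) and signature at least \((c+1)/2\), contrary to the first assertion. The last claim follows from \ref{st:five}.
\end{proof}

\st\label{tm:two}
{\itshape For every odd \(c\geqslant3\), the largest value of \(s(G)\) over \(2\)-connected graphs with cyclomatic number \(c\) is \((c-1)/2\).}

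\begin{proof}
Such a graph has two different cycles with a common vertex, so \(\gamma\geqslant1\) by \ref{pt:genus}. Then \ref{tm:main} gives \(s(G)\leqslant c/2\), and \(s(G)\) is an integer.

Conversely, take \(t=(c-1)/2\) pentagons and join them into a closed chain through \(t\) square connectors, using two different vertices of each pentagon. The graph obtained is \(2\)-connected and has cyclomatic number \(2t+1\). By \ref{st:conn}, its signature \(s\) equals \(t\).
\end{proof}

\st\label{tm:order}
{\itshape For every \(t\geqslant1\), the least order of a graph with pairwise vertex-disjoint cycles and \(s(G)=t\) is \(9t-4\).}

\begin{proof}
Apply \ref{st:tri} to every triangle of \(G\). The resulting graph \(G'\) has \(s(G')\geqslant t\), and its cycles are exactly the cycles of \(G\) of length at least four. By \ref{tm:line} there are at least \(2t-1\) of them, and by \ref{st:five} at least \(t\) of them have length at least five. As they are disjoint,
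\[
	n\geqslant4(2t-1)+t=9t-4 .
\]
Equality is attained by \(t\) pentagons joined into a chain through \(t-1\) square connectors.
\end{proof}

\section{Examples}

\pt
Table~\ref{tab:1} compares \(s(G)\) with the estimate \ref{tm:main} for several small graphs. The first three rows are instances of the construction in \ref{tm:sharp}, the second being the \(14\)-vertex counterexample of \cite{P} and \cite{FU}. The third row shows that the coefficient of \(\gamma\) in \ref{tm:main} cannot be increased.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|r|r|r|r|c|}
\hline
graph&\(n\)&\(c\)&\(\gamma\)&\(s\)&\((c+1-\gamma)/2\)\\ \hline
pentagon&5&1&0&1&1\\
two pentagons joined through a square&14&3&0&2&2\\
two pentagons joined through \(K_{2,3}\)&15&4&1&2&2\\
four pentagons joined by edges to one vertex&21&4&0&2&5/2\\
\(K_{3,3}\)&6&4&2&1&3/2\\
\hline
\end{tabular}
\end{center}
\caption{Signatures of line graphs and the estimate \ref{tm:main}.}
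\label{tab:1}
\end{table}

In the fourth row, eliminating a pentagon contributes \(1\) to \(\sig M\) and lowers the coefficient at the central vertex by \(1/3\). That coefficient becomes \(2-4/3>0\), so \(\sig M=5\) and \(s=2\). Thus the maximum in \ref{tm:line} can be attained without cycles of even length.

In the last row, the form \(M\) has eigenvalues \(4,1,1,1,1,-2\). Since \(K_{3,3}\) is bipartite and has \(s=1\), disjointness of the cycles cannot be omitted from \ref{st:five}.

\pt
Inequality \eqref{eq:am} also accounts for the effect of pendant edges observed in \cite{FU}. Let a vertex of degree three be adjacent to a leaf and to vertices \(w_1,w_2\). Eliminating the leaf and then this vertex contributes \(-1+1=0\) to the signature and produces the term \(-\frac12|x_{w_1}+x_{w_2}|^2\). By \eqref{eq:am}, \(\sigma\) does not decrease if the two eliminated vertices are replaced by an edge \(w_1w_2\) with gain \(-1\). If this edge is a bridge, its sign can be removed by changing the sign of \(x\) on one side.

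In the \(48\)-vertex graph of \cite{FU}, the only pendant edge that affects the signature is attached to a path of length four between the square and a pentagon. After the other hanging paths are removed, the replacement above shortens this path to length three. The result is the \(14\)-vertex counterexample with both bridges replaced by paths of length three.

\begin{thebibliography}{NRSW}
\bibitem[AEKPT]{AEKPT} S.~Akbari, C.~Elphick, H.~Kumar, S.~Pragada, Q.~Tang. \emph{A new conjecture on the inertia of graphs}. Discrete Math. 349 (2026), 114953.
\bibitem[P]{P} A.~Paone. \emph{Unbounded signature of line graphs: counterexamples and transfer principles}. Version 2.0, Zenodo, 24 July 2026.
\bibitem[FU]{FU} L.~Francis, T.~Uptain. \emph{The signature of connected line graphs is unbounded}. arXiv:2607.22874 (2026).
\bibitem[PP]{PP} A.~Paone, M.~Paone. \emph{Line-graph signature beyond the 2-core: counterexamples, pendant attachments, and bounds at fixed cyclomatic number}. Preprint, 2026 (cited from memory).
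\bibitem[WF]{WF} L.~Wang, Y.-Z.~Fan. \emph{The signature of line graphs and power trees}. Linear Algebra Appl. 448 (2014), 264--273.
\bibitem[H]{H} E.~V.~Haynsworth. \emph{Determination of the inertia of a partitioned Hermitian matrix}. Linear Algebra Appl. 1 (1968), 73--81.
\bibitem[JT]{JT} D.~P.~Jacobs, V.~Trevisan. \emph{Locating the eigenvalues of trees}. Linear Algebra Appl. 434 (2011), 81--88.
\bibitem[HL]{HL} Y.~Huang, Y.~Liu. \emph{Maximum genus and maximum nonseparating independent set of a 3-regular graph}. Discrete Math. 176 (1997), 149--158.
\bibitem[X]{X} N.~H.~Xuong. \emph{How to determine the maximum genus of a graph}. J.~Combin. Theory Ser.~B 26 (1979), 217--225.
\bibitem[NRSW]{NRSW} E.~A.~Nordhaus, R.~D.~Ringeisen, B.~M.~Stewart, A.~T.~White. \emph{A Kuratowski-type theorem for the maximum genus of a graph}. J.~Combin. Theory Ser.~B 12 (1972), 260--267.
\end{thebibliography}
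\end{document}
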